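# Exact Limits for Chaos Detection through Persistent Homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistence score $PS_1$ of Tempelman and Khasawneh diagnoses chaos from density images of the $p$–$q$ projections used in the 0–1 test. Its support has been numerical, and a closed form for its chaotic value was left open. In this paper, we find the limit law of the whole persistence diagram for long records and fine grids. Birth times are exponential, and lifetimes are those of a smoothed Gaussian free field. With $M$ pixels across the projection and birth cut-off $\tau$, we obtain $PS_1\sim\sqrt2\,(\tau+1/(2\log M))$, both for fixed $\tau<1/2$ and for $\tau=O(1/\log M)$. The same limit holds for chaos with a periodic component and for periodic signals with any positive amount of noise. However, the number of points in the diagram recovers the power spectrum. This gives a new persistence score whose limit is unaffected by independent observation noise of any strength. For the logistic map, the resulting test is asymptotically correct at almost every parameter and every noise level.

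**Key words.** Topological data analysis, chaos detection, persistent homology, planar Brownian motion, time series

## 1 Introduction

Deciding whether one noisy record is chaotic is difficult when the equations behind it are unknown. Lyapunov exponents require a model or a reconstructed state space. The test of Wernecke *et al.* [1], which also recognizes partially predictable chaos (PPC), requires pairs of nearby trajectories.

The 0–1 test of Gottwald and Melbourne [2] needs neither, and it is proved valid for broad classes of noise-free signals [3]. Noise, however, makes the projection of a periodic signal diffuse, so in the long-time limit the test reports chaos at any positive noise level.

Tempelman and Khasawneh [4] turned the projection into an image and scored its persistence diagram. On a $32\times32$ grid, their score $PS_1$ was near $\sqrt2$ for periodic signals and typically near $0.8$ for chaotic ones. It remained useful at a signal-to-noise ratio of 30 dB, but did not converge for PPC. They related the chaotic value to Gaussian random fields and to constants between $0.7$ and $0.75$, and left a closed form for future work. A later study [5] tested colored noise numerically and specified the birth cut-off as $0.01$. Other recent persistence methods include a periodicity test for delay embeddings [6] and a stable measure of chaos [7].

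In this paper, we prove three results.

1. The persistence diagram of the density image of planar Brownian motion obeys a law of large numbers with an explicit limit (Theorem 1).
2. This gives the fine-grid closed form for $PS_1$ (Theorem 2). Its chaotic value is not a constant near $0.7$, and its tolerance of noise is a finite-time effect.
3. A score built from the same diagrams has a limit that does not depend on the noise (Theorem 3).

The first result is the main one, and it draws on earlier work in probability. The limit law at a single site is due to Kallianpur and Robbins [8] and Kasahara and Kotani [9]; see also Pitman and Yor [10]. Černý [11] found the empirical distribution of planar random walk local times. Abe, Biskup and Lee [12] found a Gaussian free field around their exceptional points. We use the maximal occupation theorem of Dembo, Peres, Rosen and Zeitouni [13], and a splitting of time familiar from Le Gall's work on the range of random walks [14]. The closest persistence results concern the holes of the Wiener sausage [15, 16], where the filtration is by distance to the path. We know of no earlier limit theorem for the filtration by occupation density.

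Sections 1.1 and 1.2 describe the signals and their projections. Section 2 states and proves the limit law, Section 3 treats noise, and Section 4 concludes.

### 1.1 Definitions of the Dynamics and the Noise

Let $\vartheta$ be an invertible ergodic map of a standard probability space. A noninvertible map is replaced by its natural extension. We observe

$$Y_j=\psi(\vartheta^j\omega,\nu_j),\qquad EY_0^2<\infty, \tag{1}$$

where $\omega$ has the invariant law and the $\nu_j$ are i.i.d. and independent of $\omega$. Neither $\psi$ nor the law of $\nu_j$ is known. This covers additive noise, multiplicative noise and noisy quantization. Put $\phi(\omega)=E\psi(\omega,\nu_0)$ and $\sigma^2=E(Y_0-\phi(\omega))^2$.

Let $\Pi$ be the Pinsker factor of $\vartheta$, its largest factor of zero entropy. We make one assumption.

**(A)** $L^2(\Pi)$ is spanned by eigenfunctions of $\vartheta$.

We call the dynamics *regular* if the entropy is zero and *chaotic* otherwise. Assumption (A) holds for periodic and quasiperiodic motion, and for Bernoulli systems with or without a rotation factor. It therefore allows chaos in bands, where correlations persist forever. This is our model of PPC. No mixing rate is required.

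Let $S_\phi(c)$ be the spectral density of $\phi-E[\phi\mid\Pi]$, normalized so that its mean over $c$ is the variance. It vanishes for regular dynamics. The variables $Y_j-\phi(\vartheta^j\omega)$ are uncorrelated with each other and with every function of $\omega$. The spectral density of the record is therefore

$$S(c)=S_\phi(c)+\sigma^2. \tag{2}$$

### 1.2 The $p$–$q$ Projection

For $c$ uniform in $(0,\pi)$, the projection is

$$z_n=p(n)+iq(n)=\sum_{j=1}^nY_je^{ijc},\qquad n\le N.$$

Throughout, $B$ is standard planar Brownian motion. The next lemma is a form of the invariance principle of Peligrad and Wu [17], and we follow their argument.

**Lemma 1.** *Under (A) there are $\delta_N\to0$ with the following property. Outside a set of $c$ of measure $\delta_N$, the record can be coupled with $B$ so that*

$$P\Big(\sup_{t\le1}\big|z_{\lceil Nt\rceil}/\sqrt N-\sqrt{S(c)/2}\,B_t\big|>\delta_N\Big)\le\delta_N .$$

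*Proof.* Adjoin the noise to the system, which leaves $\Pi$ unchanged. By the Rokhlin–Sinai theorem [18], there is a filtration $\mathcal F_n=\vartheta^{-n}\mathcal F_0$ that increases to the full $\sigma$-field and decreases to $\Pi$. Hence $Y_0$ is an $L^2$ limit of real variables $Y_0'$ that are finite sums of eigenfunctions and of terms $d_l\circ\vartheta^l$ with $d_l\in L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$.

Exclude the countably many $c$ for which $e^{2ic}$ is an eigenvalue. The eigenfunctions then contribute bounded sums. Up to boundary terms that are uniformly $o_P(\sqrt N)$, the projection of $Y'$ is the martingale $\sum_{j\le n}e^{ijc}d\circ\vartheta^j$, where $d=\sum_le^{-ilc}d_l$. The ergodic averages of $|d|^2\circ\vartheta^j$ tend to $S'(c)=E|d|^2$, and those of $e^{2ijc}d^2\circ\vartheta^j$ tend to zero. The martingale invariance principle gives convergence to $\sqrt{S'(c)/2}\,B$.

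The Carleson–Hunt inequality [19] gives

$$\int_0^{2\pi}E\max_{n\le N}\Big|\sum_{j\le n}(Y_j-Y_j')e^{ijc}\Big|^2dc\le CN\|Y_0-Y_0'\|_2^2 .$$

Also $\sqrt{S'}\to\sqrt S$ in $L^2(dc)$ as $Y_0'\to Y_0$. So the Prokhorov distance between the two path laws tends to zero in measure in $c$. Strassen's theorem supplies the coupling. ∎

## 2 A Topological Approach

### 2.1 Sub-level Set Persistence of Density Images

We form an image by binning a path into pixels and applying a smoothing filter. Fix finitely many weights $w_y\ge0$, $y\in\mathbb Z^2$, with sum one, such as a truncated Gaussian. Put

$$K(u)=\sum_yw_y\mathbf 1\{u-y\in[-\tfrac12,\tfrac12)^2\},\qquad K_x=K(\cdot-x).$$

Then $\int K=1$ and $\sum_xK_x\equiv1$. The image of a path $Z$ on $[0,T]$, measured in pixel units, is

$$I_Z(x)=\int_0^TK_x(Z_t)\,dt,\qquad x\in\mathbb Z^2 .$$

For data with pixel side $r$, we take $Z_t=z_{\lceil Nt/T\rceil}/r$, so $I_Z$ is a multiple of the smoothed histogram. This histogram on a zero background takes the place of the density estimator that precedes the filter in [4].

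Write $I=I_Z$ and $I^*=\max I$. Fix either 4- or 8-neighbor adjacency. Let $\mathsf D$ consist of the points $(b,d)$ with $0<b<d$ in the 0D persistence diagram of the sets $\{I\le t\}$. The score of one image is

$$\mathrm{ps}_\tau=\text{the mean of }\ \frac{\sqrt{b^2+d^2}}{I^*}\ \text{ over }(b,d)\in\mathsf D\text{ with }b>\tau I^*,$$

taken as zero if there are no such points. The score $PS_1$ is its average over independent frequencies $c_1,\dots,c_J$.

Order the pixels by value, breaking ties lexicographically. For $I(x)>0$, let $\ell(x)$ be the supremum of those $t\ge0$ for which $x$ is the first pixel of its component in $\{I\le I(x)+t\}$. Set $\ell(x)=0$ if there is no such $t$. By the elder rule, $\mathsf D$ consists of the points $(I(x),I(x)+\ell(x))$ with $\ell(x)>0$.

Define $\ell_R(x)$ in the same way, but require also that the component lie in $x+[-R,R]^2$. Let $\mathrm{TV}(I)$ be the sum of $|I(x)-I(x')|$ over horizontal and vertical edges. The next lemma makes lifetimes local on average.

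**Lemma 2.** $\sum_x\ell(x)\le\mathrm{TV}(I)$ *and* $\sum_x(\ell(x)-\ell_R(x))\le\mathrm{TV}(I)/R$.

*Proof.* The first sum is the integral over $t$ of the number of components of $\{I\le t\}$ with positive minimum. The second counts only components that leave the box around their first pixel.

These components are finite. Each has a boundary edge whose other endpoint has value above $t$. A component of the second kind meets at least $R$ rows or $R$ columns, so it has at least $R$ such edges. Different components have different edges, and the number of edges crossing level $t$ integrates to $\mathrm{TV}(I)$. ∎

### 2.2 Results and Discussion

Let $g$ be the integral operator with kernel $-\pi^{-1}\log|u-v|$, and write $\langle f,f'\rangle=\int ff'$. Let $\Phi$ be the centered Gaussian field on $\mathbb Z^2$ with

$$E\,\Phi(x)\Phi(y)=2\langle K_x-K,\ g(K_y-K)\rangle .$$

This is a smoothed Gaussian free field pinned at the origin. For $W=\sum_{y\ne0}a_y(K_y-K)$, we have $2\langle W,gW\rangle=\pi^{-2}\int|\widehat W(k)|^2|k|^{-2}dk$. This is positive unless all $a_y$ vanish, so $\Phi$ is nondegenerate away from the origin.

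Let $\ell_*$ be the supremum of those $t\ge0$ for which the component of $0$ in $\{\Phi\le t\}$ is finite and contains no negative value. Put

$$\kappa=P(\ell_*>0)=P(\Phi(y)>0\text{ at every neighbor }y\text{ of }0)>0 .$$

Let $\mathcal E$ be a standard exponential variable independent of $\Phi$.

**Theorem 1 (limit law of the diagram).** *Let $T\to\infty$ and $m=(\log T)/2\pi$. Let $Z$ be any path with $P(\sup_{t\le T}|Z_t-B_t|\le m^{-2})\to1$. The following limits hold in probability.*

*(a) We have $E\ell_*<\infty$, and for every bounded Lipschitz $F$,*

$$\frac mT\sum_{(b,d)\in\mathsf D}F\Big(\frac bm,\frac{d-b}{\sqrt m}\Big)\longrightarrow E\big[F(\mathcal E,\sqrt{\mathcal E}\,\ell_*);\ \ell_*>0\big].$$

*In particular, $|\mathsf D|\sim2\pi\kappa T/\log T$.*

*(b) If $\tau\log T\to a\in[0,\infty)$, then $\mathrm{ps}_\tau\cdot\log T\to\sqrt2\,(1+a)$.*

*(c) If $\tau\in(0,1/2)$ is fixed, then $\mathrm{ps}_\tau\to\sqrt2\,\tau$.*

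Because $Z$ is arbitrary, the convergence is uniform over all paths within $m^{-2}$ of $B$.

For time series, take the pixel side $r=\sqrt N/M$, so that the projection is of order $M$ pixels across. Call $M=M_N\to\infty$ *admissible* if $\delta_NM\log^2M\to0$. Every sufficiently slow growth is admissible. Our limits therefore also hold when $N\to\infty$ first and $M\to\infty$ afterwards.

**Theorem 2 (closed form for $PS_1$).** *Assume (A), let $S>0$ almost everywhere, and let $M$ be admissible. If $\tau=O(1/\log M)$, or if $\tau\in(0,1/2)$ is fixed, then*

$$PS_1=\sqrt2\,\Big(\tau+\frac1{2\log M}\Big)\big(1+o_P(1)\big). \tag{3}$$

*The same holds when $r$ is the power of two nearest to the diameter of the projection divided by $M$.*

For fixed $\tau$, only the leading term of (3) is asserted. With the cut-off of [5], the expected score tends to $0.01\sqrt2$.

Three scales explain this result. A typical birth time has order $\log T$, a typical lifetime has order $\sqrt{\log T}$, and the brightest pixel has order $\log^2T$. The Gaussian picture suggested in [4] is thus correct for lifetimes. The score, however, is governed by birth times and by the normalization. A periodic component does not alter the limit, so the score does converge for our model of PPC.

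### 2.3 Derivation of the Limit Law

#### 2.3.1 A Single Pixel

Fix $R\ge1$ and let $\Lambda=[-R-1,R+1]^2\cap\mathbb Z^2$. Let $\Delta$ be a closed disc about $0$ containing the unit neighborhood of the support of each $K_y$, $y\in\Lambda$. We say that $B$ *reaches* $x$ when it enters $x+\Delta$, and we write $V$ for the set of reached pixels. The *pattern* at $x$ is

$$\xi(x)=\Big(\frac{I(x)}m,\ \Big(\frac{I(x+y)-I(x)}{\sqrt m}\Big)_{y\in\Lambda}\Big).$$

Its limit will be $\xi_\infty=(\mathcal E,\sqrt{\mathcal E}\,\Phi|_\Lambda)$.

In this subsection, $B$ is stopped at an independent exponential time $\zeta$ of mean $\theta T$, with $\theta\in(0,1]$ fixed, and $I$ is its image. Put $A_f=\int_0^\zeta f(B_t)\,dt$. The Green kernel $G(u)=\int_0^\infty e^{-t/\theta T}(2\pi t)^{-1}e^{-|u|^2/2t}dt$ is a Bessel function that decreases with $|u|$. It satisfies

$$G(u)\le\tfrac1\pi\log_+\!\big(\sqrt T/|u|\big)+C,\qquad G(u)=\bar m-\tfrac1\pi\log|u|+o(1). \tag{4}$$

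Here $\bar m-m$ depends only on $\theta$, and the second estimate is uniform on bounded sets. In particular $GK=m+O(1)$ on $\Delta$.

For $f\ge0$ supported in $\Delta$, the strong Markov property shows that $Gf$ is largest on $\Delta$. For any bounded $f\ge0$ with $\sup Gf\le\alpha$, Kac's moment formula [20] gives $E_wA_f^n\le n!\,\alpha^n$. Hence

$$P_w(A_f>u)\le\eta^{-1}e^{-(1-\eta)u/\alpha},\qquad0<\eta<1. \tag{5}$$

**Lemma 3.** *Uniformly in the starting point $z$,*

$$E_z|V|\sim\frac{\theta T}m,\qquad E_z|V|^2\le(2+o(1))\Big(\frac{\theta T}m\Big)^2,\qquad P_z(x\in V)\le\frac Cm\Big(1+\log_+\frac{\sqrt T}{|x-z|}\Big).$$

*Proof.* Restart $B$ and the exponential clock when $x$ is first reached. This gives $E_zI(x)=P_z(x\in V)(m+O(1))$. Summing over $x$ proves the first claim, since $\sum_xI(x)=\zeta$. Together with (4), the same identity proves the third. For the second, restart at the earlier of the two times at which a pair of pixels is reached. This gives $E_z|V|^2\le2(\sup_{z'}E_{z'}|V|)^2$. ∎

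**Lemma 4.** *Uniformly over starting points $w\in\Delta$:*

*(i) $\xi(0)$ converges in law to $\xi_\infty$.*

*(ii) For fixed $s>0$, the event that $I(0)>s\,m\log T$ and $I(y)-I(0)>m$ at every neighbor $y$ of $0$ has probability at least $T^{-s-o(1)}$.*

*Proof.* Let $f$ be complex and supported in $\Delta$, with $\|f\|_\infty\to0$. Suppose that $v(w)=E_we^{A_f}$ is absolutely convergent and bounded. The Markov property gives $v=1+G(fv)$.

On $\Delta$, write $G=\bar m+g_T$. By (4), $g_T\to g$ in operator norm on $L^\infty(\Delta)$. Then $v=\alpha+g_T(fv)$ with the constant $\alpha=1+\bar m\int fv$. Solving by a Neumann series and substituting into the formula for $\alpha$ gives

$$E_we^{A_f}=\frac{1+o(1)}{1-\bar m\big[\int f+\langle f,gf\rangle+o(\|f\|_\infty^2)\big]}. \tag{6}$$

Let $W=\sum_{y\in\Lambda}a_y(K_y-K)$ with real $a_y$. Then $\int W=0$. Put $Q=\langle W,gW\rangle$.

For (i), take $f=iaK/m+iW/\sqrt m$. The right side of (6) tends to

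$$(1-ia+Q)^{-1}=\int_0^\infty e^{-t}e^{iat-tQ}\,dt,$$

which is the characteristic function of $\xi_\infty$.

For (ii), put $f_0=(\bar m^{-1}-\lambda\bar m^{-2})K$ with $\lambda$ a large constant. Then $\sup Gf_0<1$, so the exponential moment is bounded for each $T$. Put $\lambda'=\lambda-\langle K,gK\rangle>0$. With $f=f_0+iaK/\bar m^2+iW/\bar m$, Eq. (6) yields

$$\frac{E_we^{A_f}}{E_we^{A_{f_0}}}\longrightarrow\frac{\lambda'}{\lambda'-ia-2i\langle K,gW\rangle+Q}.$$

Consider the law tilted by $e^{A_{f_0}}$. Under it, $I(0)/\bar m^2$ and the increments $(I(y)-I(0))/\bar m$ converge jointly to

$$t=\mathcal E/\lambda'\qquad\text{and}\qquad2t\langle K,g(K_y-K)\rangle+\sqrt t\,\Phi(y).$$

This limit has a positive density for $t>0$. So the event in (ii), restricted to $I(0)<(s+\epsilon)m\log T$, has tilted probability bounded below. Undoing the tilt costs at most a factor $e^{-(s+\epsilon)m\log T/\bar m}=T^{-s-\epsilon+o(1)}$. Let $\epsilon\to0$. ∎

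#### 2.3.2 The Whole Image

Now $B$ runs until time $T$, and $I=I_Z$. "With high probability" means with probability tending to one.

**Lemma 5.** *Under the hypothesis of Theorem 1:*

*(i) $\|I_Z-I_B\|_\infty\le C$ with high probability.*

*(ii) $(m/T)\sum_{x\in V}F(\xi(x))\to EF(\xi_\infty)$ in probability, for every bounded $F$ that is almost surely continuous at $\xi_\infty$.*

*(iii) $\mathrm{TV}(I)=O_P(T/\sqrt m)$.*

*(iv) $I^*/(m\log T)\to1$ in probability. For fixed $s,\epsilon>0$, with high probability at most $T^{1-s+\epsilon}$ pixels exceed $s\,m\log T$.*

*Proof.* Take $\theta=1$, so that $P(\zeta\ge T)=1/e$. For $f\ge0$ supported in $\Delta$ with $\sup Gf\le\alpha$, Lemma 3 and (5) give

$$E\,\#\Big\{x:\int_0^Tf(B_t-x)\,dt>u\Big\}\le\frac{CT}{\eta m}\,e^{-(1-\eta)u/\alpha}. \tag{7}$$

(i) Let $f$ be the indicator of the points of $\Delta$ within $m^{-2}$ of a pixel edge. Since $K$ is constant on pixels, $|K_x(Z_t)-K_x(B_t)|\le f(B_t-x)$ whenever $|Z_t-B_t|\le m^{-2}$. By (4) and Cauchy–Schwarz,

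$$\sup Gf\le\bar m\textstyle\int f+C\|f\|_2\le C/m .$$

As $T=e^{2\pi m}$, the right side of (7) tends to zero when $u$ is a large constant.

(ii) By sandwiching, it is enough to treat bounded Lipschitz $F$. By (i), and since $|V|=O_P(T/m)$, we may then take $Z=B$.

Fix $k\ge16$. Cut time into $k$ consecutive blocks with independent exponential lengths of mean $T/k$. Let $V_j$ be the set reached in block $j$. Let $\Sigma_j$ be the normalized sum in (ii) for the image of that block alone. Restarting at each reached pixel and using Lemmas 3 and 4(i), we get

$$E[\Sigma_j\mid\text{past}]=\frac{EF(\xi_\infty)+o(1)}k,\qquad E[\Sigma_j^2\mid\text{past}]\le\frac C{k^2}.$$

Hence $\sum_j\Sigma_j-EF(\xi_\infty)$ has second moment at most $C/k+o(1)$.

The sum for the combined image differs from $\sum_j\Sigma_j$ only at pixels reached in two blocks. Let $i<j$. At most $CT/m^2$ pixels lie within $\sqrt T/m$ of the start of block $j$. By Lemma 3, every other pixel is reached in block $j$ with conditional probability at most $C(\log m)/m$. Thus $E|V_i\cap V_j|=O(T\log m/m^2)=o(T/m)$.

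Finally, with probability at least $1-k^{-1/2}$, the last block ends within $k^{-1/4}T$ of $T$. Changing the end time to $T$ then affects only pixels reached during a fixed interval of length $2k^{-1/4}T$. Comparison with an exponential time bounds their expected number by $Ck^{-1/4}T/m$. Let $T\to\infty$ and then $k\to\infty$.

(iii) Let $W=K_y-K$ for a unit vector $y$. Since $\int W=0$, the function $GW$ is bounded on $\Delta$. Kac's formula gives $E_wA_W^2=2G(W\,GW)(w)\le Cm$. Restarting at each reached pixel, we obtain, uniformly in $z$,

$$\sum_xE_z\Big|\int_0^\zeta W(B_t-x)\,dt\Big|\le\frac{CT}m\sqrt m .$$

On $\{\zeta\ge T\}$, write $\int_0^T=\int_0^\zeta-\int_T^\zeta$. Given this event, $\zeta-T$ is again exponential, so the bound applies to both terms. Hence $E\,\mathrm{TV}(I_B)\le CT/\sqrt m$. By (i), passing to $I_Z$ adds at most $C|V|$.

(iv) The pixel count and the upper bound on $I^*$ follow from (i) and from (7) with $f=K$.

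For the lower bound we use the following theorem [13]: the largest time that planar Brownian motion spends up to time one in a disc of radius $\epsilon$ is almost surely asymptotic to $2\epsilon^2\log^2(1/\epsilon)$. By scaling, for fixed $L$, some disc of radius $L$ receives time $(\frac12+o_P(1))L^2\log^2T$. Since $\sum_xK_x\equiv1$, this time is shared among at most $\pi(L+C)^2$ pixels. Letting $L\to\infty$ gives $I^*\ge(1-o_P(1))(\log^2T)/2\pi$, as required. ∎

#### 2.3.3 Local Minima Above a Fixed Cut-off

A fixed cut-off retains only exceptionally bright pixels, which Lemma 5(ii) does not see. We count them separately.

**Lemma 6.** *Fix $s\in(0,1/2)$ and $\epsilon>0$. With high probability, at least $T^{1-s-\epsilon}$ pixels satisfy $I_B(x)>s\,m\log T$ and $I_B(x')-I_B(x)>m/2$ at every neighbor $x'$.*

*Proof.* Take $R=1$ and a small $\eta>0$. Put $T_1=T^{1-\eta}$, $m_1=(1-\eta)m$ and $s_1=s/(1-\eta)^2<1/2$. Then $u:=s\,m\log T=s_1m_1\log T_1$.

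A *trial* is a Brownian path from a point $z$, run for an exponential time of mean $T_1$. Call $x$ *good* for the trial if:

1. $|x-z|\le\sqrt{T_1}$, and $x+\Delta$ lies strictly to the right of $z$;
2. in the trial's image, $x$ has value above $u$, and each neighbor exceeds it by more than $m_1$;
3. the trial ends at distance at least $T^{1/2-\eta}$ from $x$.

Let $X$ be the number of good pixels. All estimates below are uniform in $z$.

*First moment.* The pixels satisfying condition 1 have total expected value at least a constant times $T_1$. As in Lemma 3, the expected number of them that are reached is at least a constant times $T_1/m$. By Lemma 4(ii), conditions 1 and 2 hold for at least $T_1^{1-s_1-o(1)}$ pixels on average.

By (5), at most $T_1^{1-s_1+o(1)}$ pixels on average attain the value $u$. Restart when a given pixel does so. Condition 3 then fails with probability at most

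$$T_1^{-1}\int_{|v|\le T^{1/2-\eta}}G(v)\,dv=T^{-\eta+o(1)} .$$

Hence $EX\ge T_1^{1-s_1-o(1)}$.

*Second moment.* Suppose that $|x-x'|^2$ is of order $T_1^\gamma$ with $0\le\gamma\le1$. By (4), $\sup G(K_x+K_{x'})\le(2-\gamma)m_1+C$. By (5), both pixels exceed $u$ with probability at most $T_1^{-2s_1/(2-\gamma)+o(1)}$. There are $O(T_1^{1+\gamma})$ such pairs satisfying condition 1, and

$$1+\gamma-\frac{2s_1}{2-\gamma}=2-2s_1-(1-\gamma)\Big(1-\frac{2s_1}{2-\gamma}\Big)\le2-2s_1 .$$

Summing over dyadic distances gives $EX^2\le T_1^{2-2s_1+o(1)}$. Call the trial successful if $X\ge T_1^{1-s_1-\eta}$. By the Paley–Zygmund inequality, success has probability at least $T^{-o(1)}$.

*Repeated trials.* Run $\lceil T^{\eta/4}\rceil$ trials along $B$. Start each at the first time, after the preceding trial ends, when the first coordinate of $B$ equals its running maximum. With high probability, some trial succeeds.

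The running maximum grows only during trials, by $O(\sqrt{T_1})$ on average in each. Its final value is thus $o_P(\sqrt T)$, so with high probability all trials end before time $T$.

Consider the first successful trial. By condition 1, none of its good pixels was reached earlier. By condition 3 and Lemma 3, each is reached during the next $T$ time units with conditional probability at most $C\eta+o(1)$. By Markov's inequality, with probability at least $1-2C\eta-o(1)$, half of them are not reached again. Those pixels and their neighbors keep their trial values in $I_B$. Since $(1-\eta)(1-s_1-\eta)\to1-s$, letting $\eta\to0$ completes the proof. ∎

#### 2.3.4 The Diagram and the Score

*Proof of Theorem 1.* (a) The quantity $\ell_R(x)/\sqrt m$ is a function of $\xi(x)$. Near a pattern with no ties, this function is either zero or one fixed increment, so it is continuous there. At such a pattern with $I(x)>0$, the conditions $\ell(x)>0$ and $\ell_R(x)>0$ both say that $x$ is a strict local minimum.

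Almost surely, $\xi_\infty$ has no ties and has a positive first coordinate. By Lemma 5(ii), only $o_P(T/m)$ reached pixels have ties in their pattern, and

$$\frac mT\sum_{I(x)>0,\ \ell_R(x)>0}F\Big(\frac{I(x)}m,\frac{\ell_R(x)}{\sqrt m}\Big)\longrightarrow E\big[F(\mathcal E,\sqrt{\mathcal E}\,\ell_R^\Phi);\ \ell_*>0\big].$$

Here $\ell_R^\Phi$ is the truncated lifetime at the origin for $\Phi$. It increases to $\ell_*$ as $R\to\infty$.

By Lemmas 2 and 5(iii), replacing $\ell_R$ by $\ell$ changes the left side by at most $O_P(1)/R+o_P(1)$, with the $O_P(1)$ term independent of $R$. The same lemmas give $(m/T)\sum_x\ell_R(x)/\sqrt m=O_P(1)$, so $E\ell_R^\Phi$ is bounded in $R$. Thus $E\ell_*<\infty$, and letting $R\to\infty$ proves (a).

(b) By Lemma 5(iv), the cut-off satisfies $\tau I^*/m\to a$. By (a), the empirical law of $b/m$ converges to that of $\mathcal E$. Large values do not affect its mean, because (7) gives

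$$E\ \frac mT\sum_x\frac{I_B(x)}m\mathbf 1\{I_B(x)>Lm\}\le Ce^{-L/4},$$

and Lemma 5(i) transfers this control to $I_Z$. The mean of $b/m$ over retained points therefore tends to $E[\mathcal E\mid\mathcal E>a]=1+a$.

There are of order $T/m$ retained points. By Lemmas 2 and 5(iii), their mean lifetime is $O_P(\sqrt m)$. Since $0\le\sqrt{b^2+d^2}-\sqrt2\,b\le d-b$, dividing by $I^*\sim m\log T$ proves (b).

(c) Take $\epsilon>0$ with $\tau+\epsilon<1/2$. Apply Lemma 6 with $s=\tau+\epsilon$, together with Lemma 5(i) and (iv). With high probability, at least $T^{1-\tau-2\epsilon}$ points are retained.

Adding one pixel to a sub-level set causes at most seven deaths. So by Lemma 5(iv), at most $7T^{1-\tau-3\epsilon}$ points die above $(\tau+4\epsilon)m\log T$. All but a vanishing fraction of retained points thus satisfy

$$\tau<b/I^*<d/I^*\le\tau+4\epsilon+o_P(1).$$

Each remaining point contributes at most $\sqrt2$ to the sum defining the mean. Let $\epsilon\to0$. ∎

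*Proof of Theorem 2.* Condition on $c$ and put $T=S(c)M^2/2$. By Lemma 1 and Brownian scaling, the projection in pixel units is within $M\delta_N$ of a Brownian path on $[0,T]$, with high probability. Admissibility gives $M\delta_N=o(m^{-2})$, and $\log T=2\log M+O(1)$. Theorem 1 gives (3) for each frequency, on passing to subsequences where $\tau\log M$ converges if necessary. Integrate over $c$ and average over the $J$ frequencies.

For the last assertion, the diameter divided by $\sqrt N$ is tight in $(0,\infty)$. With probability arbitrarily close to one, $r$ therefore lies among a bounded number of deterministic values comparable to $\sqrt N/M$. The first assertion applies to each of them. ∎

## 3 Robustness to Noise

By (2), a regular signal with $\sigma>0$ satisfies the hypothesis of Theorem 2. Its $PS_1$ score has the same limit as that of a chaotic signal, however small $\sigma$ is.

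The information that $PS_1$ discards is the number of points. Let $n(c)=|\mathsf D|$ for pixel side $\sqrt N/M$, and define

$$\widehat S(c)=\frac{2\log M}{\pi\kappa M^2}\,n(c),\qquad PS_2=\max_{i\le J}\widehat S(c_i)-\min_{i\le J}\widehat S(c_i). \tag{8}$$

**Algorithm 1: Testing for chaos by counting persistence points**

1. Draw $c_1,\dots,c_J$ uniformly from $(0,\pi)$.
2. Bin each projection with pixel side $\sqrt N/M$ and apply the filter.
3. Count the 0D persistence points with positive birth time in each image.
4. Compute $PS_2$ from (8), and report chaos if it exceeds the threshold $t_M$ below.

**Theorem 3 (noise-independent limit).** *Assume (A) and let $M$ be admissible. For every noise model of the form (1), $\widehat S(c_i)\to S(c_i)$ in probability, and*

$$PS_2\longrightarrow\max_iS_\phi(c_i)-\min_iS_\phi(c_i). \tag{9}$$

*There are thresholds $t_M\to0$, depending only on the filter and the adjacency, with the following properties.*

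*(i) For regular dynamics, $P(PS_2>t_M)\to0$.*

*(ii) If $S_\phi$ is not almost everywhere constant, then $\limsup P(PS_2\le t_M)\le\beta^{J-1}$. Here $\beta<1$ is the largest probability of a level set of $S_\phi$. In particular, $\beta=0$ when $S_\phi$ is analytic and nonconstant.*

*Proof.* If $S(c)>0$, apply Theorem 1(a) with $T=S(c)M^2/2$. It gives $n(c)\sim\pi\kappa S(c)M^2/(2\log M)$. If $S(c)=0$, Lemma 1 confines the path to one pixel with high probability, so $n(c)$ is bounded. In both cases $\widehat S(c)\to S(c)$. The term $\sigma^2$ in (2) cancels in the difference, which proves (9).

By the uniformity in Theorem 1, there is a nonincreasing function $e(T)\to0$ such that

$$P\big(\big|\,m|\mathsf D|/(\kappa T)-1\big|>e(T)\big)\le e(T)$$

for every path within $m^{-2}$ of $B$. Put $t_M=\sqrt{e(M)}+1/M$.

For regular dynamics with $\sigma>0$, all frequencies share the value $T=\sigma^2M^2/2$, which eventually exceeds $M$. Hence $PS_2\le3\sigma^2e(M)<t_M$ with high probability. If $\sigma=0$, then $PS_2=O(M^{-2}\log M)$ with high probability. This proves (i).

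The limit in (9) vanishes only if all $S_\phi(c_i)$ coincide, which has probability at most $\beta^{J-1}$. This proves (ii). ∎

For additive centered noise, $\phi$ is the clean observable, so (9) is the same at every signal-to-noise ratio. Testing a spectrum for flatness is classical, and averaged periodograms are the usual tool for it. The new point is that the persistence diagram determines the spectrum, so the pipeline of [4] can be made asymptotically exact.

### 3.1 Case Study: The Logistic Map

A chaotic signal can have a flat spectrum, as the logistic map does at $\mu=4$. Its limiting projections are then those of noise. However, any bounded function of $Y_j$ again has the form (1). Following the idea of Hong's generalized spectrum [21], we apply Algorithm 1 to $h(Y_j)$, where

$$h(y)=\cos(t_1y+\alpha_1)+\cos(t_2y+\alpha_2).$$

The $t_l$ are independent standard normal variables, and the $\alpha_l$ are independent and uniform on $[0,2\pi)$.

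**Corollary 1.** *Let $X_{j+1}=\mu X_j(1-X_j)$ be a stationary orbit on the attractor, and let $Y_j=X_j+\nu_j$. Suppose that the characteristic function $\chi$ of the noise is nonzero almost everywhere. For almost every $\mu\in(1,4)$ and almost every $h$, Algorithm 1 with $J=2$ and admissible $M$ is correct with probability tending to one.*

This includes Gaussian, uniform and Cauchy noise of any scale.

*Proof.* For almost every $\mu$, the attractor is either a cycle or a Collet–Eckmann attractor with an absolutely continuous invariant measure [22, 23]. Cycles are covered by Theorem 3(i). In the second case, $\Pi$ is a finite cycle [24], and $S_\phi$ is analytic for Hölder $\phi$ [3, Sections 1 and 3]. Here

$$\phi(x)=\operatorname{Re}\sum_{l=1}^2e^{i\alpha_l}\chi(t_l)e^{it_lx}$$

is smooth. It remains to show that $S_\phi$ is nonconstant.

Given $\Pi$, let $X_1'$ have the same law as $X_1$ and be independent of $X_0$. The lag-one covariance of $\phi-E[\phi\mid\Pi]$ is

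$$E\phi(X_0)\phi(X_1)-E\phi(X_0)\phi(X_1').$$

This is a trigonometric polynomial in $(\alpha_1,\alpha_2)$. Its coefficient of $e^{i(\alpha_1+\alpha_2)}$ is $\frac14\chi(t_1)\chi(t_2)[\Gamma(t_1,t_2)+\Gamma(t_2,t_1)]$, where

$$\Gamma(s,t)=Ee^{i(sX_0+tX_1)}-Ee^{i(sX_0+tX_1')}.$$

The symmetrized law of $(X_0,X_1)$ lies on two parabolas, while that of $(X_0,X_1')$ is absolutely continuous. The bracket is therefore the Fourier transform of a nonzero measure with compact support. It is analytic and nonzero almost everywhere. Thus the lag-one covariance is almost surely nonzero, and Theorem 3(ii) applies with $\beta=0$. ∎

### 3.2 Effect of the Filter Width

In [4], the filter width was selected by a parameter study. In the limit law of Theorem 1, the filter enters only through $\Phi$, which determines the lifetimes and the constant $\kappa$. The limits (3) and (9) are the same for every fixed filter, including no smoothing. The width can affect the speed of convergence, but not the limiting diagnosis.

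## 4 Conclusion

We determined the limit law of the persistence diagrams used for chaos detection in [4]. The law gives the fine-grid closed form (3) for $PS_1$. It also shows that $PS_1$ eventually treats strong chaos, banded chaos and noisy periodic motion alike. Counting the points in the same diagrams gives the score $PS_2$. Its limit is zero for regular dynamics at every noise level, and it detects chaos whose spectrum is not flat.

These results are asymptotic, and their natural scale is $\log M$. They do not predict the values measured on a $32\times32$ grid, and we claim no advantage at small sample sizes. The threshold $t_M$ is universal but not explicit, and the admissible growth of $M$ depends on the signal. Correlated noise is not covered. Assumption (A) is also not verified here for the Lorenz and Rössler parameters studied in [4].
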